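\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Var}{Var}
\newcommand{\m}{\mathbf}
\newcommand{\A}{\m A}
\newcommand{\B}{\m B}
\newcommand{\D}{\m D}
\newcommand{\E}{\m E}
\newcommand{\F}{\m F}
\newcommand{\G}{\m G}
\newcommand{\J}{\m J}
\newcommand{\K}{\m K}
\newcommand{\Sb}{\m S}
\newcommand{\T}{\m T}
\newcommand{\CR}{\mathcal R}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\ld}{\backslash}
\newcommand{\nn}{{\sim}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Splittings and finite algebras in varieties of residuated lattices}
\author{Claude}
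\date{Autonomous unpublished manuscript}

\begin{abstract}
Davey, Kowalski and Taylor proved that the variety of commutative integral
residuated lattices has no splitting algebras. We remove both commutativity
and integrality. A single construction shows that there are no splitting
algebras, finite or infinite, in the varieties of all residuated lattices,
of commutative, of integral and of square-increasing residuated lattices,
of FL-algebras, and of Girard algebras. The last case answers a question of
Aglian\`o and Nedeljkovic. More strongly, in each of these varieties, and in
the variety of commutative integral residuated lattices, every proper
subvariety has $2^{\aleph_0}$ extensions that contain no new finite algebra.
\end{abstract}

\maketitle

\section{Introduction}

A lattice \emph{splits} when it is the disjoint union of a principal filter
and a principal ideal. The notion goes back to Whitman~\cite{Whi}.
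McKenzie~\cite{McK} brought it to lattices of varieties, where it has a
concrete meaning: for some subdirectly irreducible algebra, called a
\emph{splitting algebra}, there is a largest subvariety omitting that algebra.

Some varieties have many splitting algebras. Every finite subdirectly
irreducible algebra is splitting in the variety of Heyting algebras
(Jankov~\cite{Jan}), in any locally finite congruence-distributive variety
(Day~\cite{Day}), and in any variety of finite signature with equationally
definable principal congruences (Blok and Pigozzi~\cite{BP}). For splittings
in varieties of divisible residuated lattices, see Aglian\`o~\cite{Agl}.

Without the contraction rule, splittings become scarce. Kowalski and
Ono~\cite{KO} showed that the two-element Boolean algebra $\m 2$ is the only
splitting algebra in $\mathsf{FL_{ew}}$. Davey, Kowalski and
Taylor~\cite{DKT} showed that the variety $\mathsf{CIRL}$ of commutative
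integral residuated lattices has none. In a larger variety their argument
excludes the finite members of $\mathsf{CIRL}$, and they left open the
existence of non-commutative, non-integral or infinite splitting algebras.
Recently, Aglian\`o and Nedeljkovic~\cite{AN} found a family of non-splitting
atoms in the lattice of varieties of Girard algebras, the algebras of
multiplicative-additive linear logic, and asked whether that lattice has any
splitting.

Our aim is to settle these questions for the standard varieties of
substructural logic. We keep the plan of~\cite{KO,DKT}, in which an algebra is
first expanded and then distorted, but carry out both steps in a way that
needs neither finiteness, commutativity nor integrality.
Section~\ref{sec:var} fixes the varieties under study, and
Sections~\ref{sec:trunc} and~\ref{sec:exp} contain the construction.

In Section~\ref{sec:nosplit} we prove that the varieties $\mathsf{RL}$,
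$\mathsf{CRL}$, $\mathsf{IRL}$, $\mathsf{FL}$, $\mathsf{FL_e}$,
$\mathsf{FL_c}$, involutive FL-algebras and Girard algebras, among others,
have no splitting algebras. In $\mathsf{FL_w}$ and its involutive relatives
the only one is $\m 2$. All this remains true if distributivity, or any other
non-trivial set of lattice identities, is imposed (Theorem~\ref{thm:nosplit}).

In Section~\ref{sec:deg} we prove a stronger kind of statement, which goes
beyond~\cite{KO,DKT} already for $\mathsf{FL_{ew}}$ and $\mathsf{CIRL}$. A
finite splitting algebra would give a proper subvariety that cannot be
enlarged without acquiring a new finite member. We show that every proper
subvariety can be so enlarged in $2^{\aleph_0}$ ways, the only exception being
the trivial variety in the presence of weakening (Theorem~\ref{thm:deg}). This
determines all \emph{degrees of the finite model property}, in the sense of
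G.~Bezhanishvili, N.~Bezhanishvili and Moraschini~\cite{BBM}. They obey the
dichotomy found by Blok~\cite{Blok} for normal modal logics, which
by~\cite{BBM} fails for superintuitionistic logics.

Section~\ref{sec:pos} marks the limits of these results. In particular, every
combination of exchange, weakening and contraction over $\mathsf{RL}$ or
$\mathsf{FL}$ that our theorems omit has infinitely many splitting algebras
(Corollary~\ref{cor:basic}).

\section{Varieties of residuated lattices}\label{sec:var}

A \emph{residuated lattice} is an algebra
$\langle A;\wedge,\vee,\cdot,\ld,/,1\rangle$ with a lattice reduct and a monoid
reduct, in which $xy\le z$, $y\le x\ld z$ and $x\le z/y$ are equivalent. An
element $x$ is \emph{negative} if $x\le 1$, and \emph{strictly negative} if
$x<1$. An \emph{FL-algebra} has an additional constant $0$, and we put
$\nn x=x\ld 0$ and $-x=0/x$. It is \emph{cyclic} if $\nn x=-x$, and
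\emph{involutive} if $\nn{-x}=x=-\nn x$. In the involutive case $\nn$ and $-$
are mutually inverse dual lattice automorphisms, and $\nn\nn$ is an
automorphism. Our reference for these algebras is Galatos
\emph{et al.}~\cite{GJKO}. Consider the identities
\[
\text{(e) } xy=yx,\qquad \text{(i) } x\le 1,\qquad
\text{(o) } 0\le x,\qquad \text{(c) } x\le x^2 .
\]

\begin{definition}
A \emph{basic variety} is obtained from the variety $\mathsf{RL}$ of
residuated lattices, or the variety $\mathsf{FL}$ of FL-algebras, by imposing
some (possibly none) of these identities. The following varieties are
\emph{admissible}:
\begin{enumerate}
\item the basic varieties in which (c) is not imposed, or is the only identity
imposed;
\item the varieties obtained by imposing some (possibly none) of (e), (i) and
cyclicity on involutive FL-algebras, with or without an additional constant
$\bot$ for the least element.
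\end{enumerate}
\end{definition}

Subscripts record the identities imposed, and $\mathsf w$ stands for (i) and
(o) together. We write $\mathsf{CRL}$, $\mathsf{IRL}$, $\mathsf{CIRL}$ for
$\mathsf{RL_e}$, $\mathsf{RL_i}$, $\mathsf{RL_{ei}}$. Up to term equivalence,
\emph{Girard algebras} are the commutative involutive FL-algebras with $\bot$.

Until the end of Section~\ref{sec:deg} we fix an admissible variety $\CR$, and
speak of the \emph{involutive case} if it falls under (2). It has exactly one
of the following types.
\begin{itemize}
\item \emph{Type I}: basic, with neither (o) nor (c).
\item \emph{Type II}: $\mathsf{RL_c}$ or $\mathsf{FL_c}$.
\item \emph{Type III}: $\mathsf{FL_w}$, $\mathsf{FL_{ew}}$, or involutive with
(i). These are the admissible varieties satisfying $0\le x\le 1$.
\item \emph{Type IV}: $\mathsf{FL_o}$, $\mathsf{FL_{eo}}$, or involutive
without (i).
\end{itemize}
Put $\delta(x)=(x\ld 1)\ld 1$ in type II, and $\delta(x)=x^2$ in the other
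types. The term $\delta$ is order preserving and $\delta(1)=1$. We write
$\m 1$ for the trivial algebra. We write $\Sb_3$ for the commutative idempotent
residuated chain $\bot<1<\top$. It belongs to each variety of type IV, if we
put $0=1$ in the involutive case and $0=\bot$ otherwise.

We use four standard facts; for the first three see~\cite[Chapter~3]{GJKO}.
\begin{enumerate}
\item[(F1)] For congruences $\alpha,\beta$ we have $\alpha\subseteq\beta$ if
and only if each negative element of $1/\alpha$ lies in $1/\beta$. In
particular, a non-trivial algebra has a strictly negative element.
\item[(F2)] Call $1\ge t_1\ge t_2\ge\cdots$ a \emph{scale} if
$t_{2i}\le t_i^2$, $xt_{i+1}\le t_ix$ and $t_{i+1}x\le xt_i$, for all $x$
and~$i$. The up-set of a scale is closed under products and conjugation. Hence
the relation ``$t_ix\le y$ and $t_iy\le x$ for some $i$'' is a congruence.
\item[(F3)] Let $\sigma$ be an interior operator whose image is a submonoid.
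The image is a residuated lattice, with meets and residuals obtained by
applying $\sigma$ to the original ones, and the other operations unchanged.
Let $\gamma$ be a \emph{nucleus}, that is, a closure operator whose image
contains $x\ld y$ and $y/x$ whenever it contains $y$. Then
$\gamma(\gamma(x)\gamma(y))=\gamma(xy)$. The image is a residuated lattice,
with joins, products and unit obtained by applying $\gamma$, and the other
operations unchanged.
\item[(F4)] (J\'onsson~\cite{Jon}.) A subdirectly irreducible member of
$\Var(\B)$ is a homomorphic image of a subalgebra of an ultrapower of $\B$. A
subdirectly irreducible member of $\CV\vee\CW$ lies in $\CV$ or in $\CW$.
\end{enumerate}

\section{Truncations}\label{sec:trunc}

The construction in this section separates the unit from the elements below
it, while changing the operations only slightly. It extends the truncated
product of~\cite{DKT} for integral algebras with unique coatoms. The use of an
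extra factor and an interior operator to control the unit is related to the
construction of well-connected algebras by Hor\v c\'\i k and Terui~\cite{HT}.

\subsection{Marked algebras}

\begin{definition}
A \emph{marking} of $\D\in\CR$ is a lattice endomorphism $x\mapsto x^\circ$
whose image $D^\circ$ is closed under multiplication, and which satisfies
\[
x^{\circ\circ}=x^\circ,\qquad 1^\circ x\le x^\circ\le x .
\]
In the involutive case we also require that it commutes with $\nn\nn$ and with
the map $x\mapsto x^\bullet=-((\nn x)^\circ)$.
\end{definition}

The identity map is a marking, and products and ultraproducts of marked
algebras are marked. Let $\F$ be the three-element MV-chain in the involutive
case, and the two-element Boolean algebra otherwise, taken in the signature of
$\CR$. Let $0$ be its least element and $d$ its coatom, so that $d^2=0$. For a
marked algebra $\D$, put
\[
D^\sharp=\{(u,f)\mid u\in D^\circ,\ f\le d\}\cup
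\{(u\vee 1,1)\mid u\in D^\circ\}\subseteq D\times F .
\]
Operations on tuples refer to the direct product unless we say otherwise. As
$D^\circ$ is closed under joins and products, $D^\sharp$ is a submonoid of
$\D\times\F$. Its largest element below $(x,f)$ is
\[
\sigma(x,f)=\begin{cases}
(x^\circ\vee 1,1)&\text{if } (x,f)\ge(1,1),\\
(x^\circ,f\wedge d)&\text{otherwise.}
\end{cases}
\]
Note that
\begin{equation}\label{eq:sigma}
\sigma(x,f)=(y,f')\quad\text{implies}\quad x^\circ\le y\le x
\text{ and } y^\circ=x^\circ .
\end{equation}
By (F3) we obtain a residuated lattice $\D^\sharp$. We interpret $0$ and
$\bot$, if present, as $\sigma(0,0)$ and $(\bot,0)$. Each of (e), (i), (o),
(c) passes from $\D\times\F$ to $\D^\sharp$. Outside the involutive case, the
\emph{truncation} of $\D$ is $\T(\D)=\D^\sharp\in\CR$, and $\gamma$ denotes
the identity map of $D^\sharp$.

In the involutive case one more step is needed. For $z\in D^\sharp$ put
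\[
\ell(z)=\sigma(\nn z),\qquad \rho(z)=\sigma(-z),\qquad \gamma(z)=\rho\ell(z).
\]

\begin{lemma}
In the involutive case, $\gamma$ is a nucleus on $\D^\sharp$ with image
$\ell(D^\sharp)$. The resulting algebra $\T(\D)$ belongs to $\CR$, and its
negations are $\ell$ and $\rho$.
\end{lemma}

\begin{proof}
For $z,w\in D^\sharp$ we have $zw\le\sigma(0,0)$ if and only if $zw\le(0,0)$.
Thus $\ell$ and $\rho$ are the negations of $\D^\sharp$. They form a Galois
connection, so $\rho\ell$ and $\ell\rho$ are closure operators with images
$\rho(D^\sharp)$ and $\ell(D^\sharp)$. The automorphism $\nn\nn$ permutes
$D^\sharp$, and $\ell(z)=\rho(\nn\nn z)$. Hence the two images coincide, and
$\rho\ell=\ell\rho$. In $\D^\sharp$ we have $w\ld\ell(z)=\ell(zw)$ and
$\rho(z)/w=\rho(wz)$, so $\gamma$ is a nucleus.

The image contains $\sigma(0,0)=\ell(1,1)$, and is involutive with this element
as $0$. We interpret $\bot$, if present, as $\gamma(\bot,0)$. Commutativity,
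integrality and cyclicity are clearly inherited.
\end{proof}

In all cases, then, $\T(\D)$ carries the order of $\D\times\F$. Its meets and
residuals are computed with $\sigma$, and its joins, products and unit with
$\gamma$.

\begin{lemma}\label{lem:trunc}
Let $\D$ be a marked algebra.
\begin{enumerate}
\item If $(x,f)$ is strictly negative in $\T(\D)$, then $x=x^\circ$ and
$f\le d$.
\item If a congruence $\theta$ of $\D$ contains $(1^\circ,1)$, then
$(x,f)\mapsto x/\theta$ is a homomorphism of $\T(\D)$ onto $\D/\theta$.
\item Truncation commutes with ultraproducts of marked algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f=1$, then $(x,f)$ lies above $(1,1)$, and hence above the unit
$\gamma(1,1)$. This gives (1). For (2), the inequalities
$1^\circ x\le x^\circ\le x$ give $(x^\circ,x)\in\theta$. By~\eqref{eq:sigma},
$\sigma$ does not change the $\theta$-class of the first coordinate, and so
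neither does $\gamma$. The map is therefore a homomorphism, and it sends
$\gamma\sigma(x,0)$ to $x/\theta$. Finally, (3) holds because $\F$ is finite
and $\T(\D)$ is defined by fixed first-order formulas from $\D$ and its
marking.
\end{proof}

\subsection{The lattice reduct of a truncation}
Put $\widehat x=x^{\circ\bullet}$ in the involutive case, and
$\widehat x=x^\circ$ otherwise. This defines a lattice endomorphism of $\D$.

\begin{lemma}\label{lem:lattice}
The map $\lambda(x,f)=(\widehat x,f)$ is a lattice embedding of $\T(\D)$ into
$\D\times\F$. Every $\widehat y$ with $y\in D$ occurs as a first coordinate in
its image.
\end{lemma}

\begin{proof}
An element $(x,f)$ of $D^\sharp$ is fixed by $\sigma$, so it is determined by
$(x^\circ,f)$. If the meet in $\D\times\F$ of two elements of $D^\sharp$ has
last coordinate $1$, it lies above $(1,1)$. So $\sigma$ never changes the last
coordinate of such a meet. By~\eqref{eq:sigma}, $\lambda$ is a lattice
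homomorphism on $\D^\sharp$. The lemma follows outside the involutive case.

Now assume that $\CR$ is involutive. The map $\lambda$ still preserves meets.
From the definition of $\bullet$, and since $\circ$ commutes with $\nn\nn$, we
have
\[
\nn(x^\bullet)=(\nn x)^\circ,\qquad (\nn x)^\bullet=\nn(x^\circ).
\]
As $\circ$ and $\bullet$ commute, it follows that
$\widehat{\nn x}=\nn\widehat x$.

Let $z=(x,f)\in T(\D)$, say $z=\ell(w)$ with $w\in D^\sharp$. For $u\in D^\circ$
the element $\nn u$ is fixed by $\bullet$, and hence so is $(\nn u)^\circ$.
There are two possibilities.
\begin{itemize}
\item If $w=(u,f')$ with $u\in D^\circ$ and $f'\le d$, then $f\ne 0$ and
$x^\circ=(\nn u)^\circ=\widehat x$.
\item If $w=(u\vee 1,1)$ with $u\in D^\circ$, then $f=0$, $z\le(0,0)$ and
$x^\circ=(\nn u)^\circ\wedge 0^\circ$. Since
$0^\circ\le 0^{\circ\bullet}$, we get $x^\circ=\widehat x\wedge 0^\circ$.
\end{itemize}
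Thus $\lambda(z)$ determines $(x^\circ,f)$, and $\lambda$ is injective.

The last coordinate of $\ell(z)$ is $\nn f$. This is clear for $f\in\{d,1\}$,
and for $f=0$ it follows from $z\le(0,0)$. With~\eqref{eq:sigma} we obtain
$\lambda(\ell(z))=\nn\lambda(z)$. Since $\ell$ and $\nn$ are dual lattice
automorphisms of $\T(\D)$ and $\D\times\F$, the map $\lambda$ preserves joins
too. Lastly, $\lambda\ell\sigma(-y,d)=(\widehat y,d)$.
\end{proof}

\section{Expansions and distortions}\label{sec:exp}

\subsection{Some residuated chains}
In types I, III and IV, let $\G_n$ be the residuated chain
$1>t>\dots>t^n$ with $t^it^j=t^{\min(i+j,n)}$, and put $t_i=t^i$. Here and
below $n\ge 3$.

In type II we use idempotent chains of the kind introduced by
Galatos~\cite{Gal}. Let $\G_\omega$ be the chain
\[
\dots<t_2<t_1<1<s_1<s_2<\cdots ,
\]
where $1$ is given index $0$. The product of two elements is the one with the
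larger index, and the left one if the indices are equal. This multiplication is
associative, order preserving and residuated, and
\begin{equation}\label{eq:G}
t_i\ld 1=s_i,\qquad s_i\ld 1=t_{i+1},\qquad t_i\ld t_{i+1}=t_{i+1}.
\end{equation}
Let $\G_n$ be the ordered submonoid $[t_n,s_{n-1}]$, and in $\G_n$ put
$t_i=t_n$ for $i>n$.

In every type, $t_n$ is an absorbing least element of $\G_n$, and
$G_n\setminus\{1\}$ is closed under multiplication. The sequence $(t_i)$ is a
scale in $\G_n$ and in $\G_\omega$. To see this in type II, note that if $g$
has index at most $i$, then $gt_{i+1}=t_{i+1}g=t_{i+1}$ lies below both $t_ig$
and $gt_i$. If $g$ has larger index, then $t_ig=gt_i=g$.

We need three more chains. The first is $\m Z^-$, the negative cone of the
integers, written as $1>q>q^2>\cdots$. The second is Chang's MV-chain
$\m C$~\cite{Cha},
\[
1>q>q^2>\dots>\nn(q^2)>\nn q>0 .
\]
The third, $\m N$, is in the spirit of the chains of
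Hor\v c\'\i k~\cite{Hor}. Order the free abelian group on $q,r$
lexicographically, so that $q<r^i<1$ for all $i\ge1$. The submonoid
$\{1\}\cup\{x\mid x\le q\}$ is an integral residuated chain, in which
$x\ld y=x^{-1}y\wedge q$ whenever $x>y$. Put $0=q^4r$, and let $\m N$ be the
image of the nucleus $\nn\nn$. It is a commutative integral involutive chain
with universe $\{0\}\cup[q^3r,q]\cup\{1\}$.

\begin{lemma}\label{lem:chains}
\begin{enumerate}
\item No non-trivial member of $\Var(\m Z^-)$ or of $\Var(\G_\omega)$ has a
least element.
\item If in a non-trivial member of $\Var(\m C)$ every strictly negative
element has a power equal to $0$, then that member is $\m 2$.
\item In $\m N$ we have $q^5=0$, and $q$ generates an infinite subalgebra.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $\delta$ as in types I and II respectively, both chains satisfy
$(x\wedge 1)\ld\delta(x\wedge 1)\le x$. For $\G_\omega$ this follows
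from~\eqref{eq:G}. A least element $b$ would give $1\le b\ld\delta(b)\le b$,
leaving no strictly negative elements.

(2) The chain $\m C$ satisfies $\nn((x\vee\nn x)^m)\le(x\vee\nn x)^m$ for each
$m$. So in a non-trivial member of $\Var(\m C)$ no power of $x\vee\nn x$ is
$0$. The hypothesis then forces $x\vee\nn x=1$. The algebra is thus Boolean,
and by the hypothesis again it is $\m 2$.

(3) The first claim holds because $q^5<q^4r$ in the group. For the second,
$\nn(q^3)=qr$ and $q\ld(qr^i\cdot qr)=qr^{i+1}$ in $\m N$.
\end{proof}

\begin{definition}
A \emph{distorting chain} $\J$ is either $\m 1$, or an ultrapower of $\m Z^-$
in type I, of $\G_\omega$ in type II, and of $\m C$ or $\m N$ in types III and
IV. We put $q=t_1$ in type II, and $t_i=q^i$ in the other types. In $\m 1$ all
named elements equal $1$. In types I and II the constant $0$, if present, is
interpreted as $q$. We mark $\J$ by putting $1^\circ=q$, and $j^\circ=j$ for
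$j\ne 1$.
\end{definition}

Thus $\J\in\CR$, and $(t_i)$ is a scale in $\J$. If $\J$ is non-trivial, then
$q$ is the lower cover of $1$ and $J\setminus\{1\}$ is closed under
multiplication. In the involutive case $\bullet$ only moves $0$ to $\nn q$, and
$q\neq 0$. So we do have a marking.

\subsection{Expansions}
Let $\A\in\CR$ be non-trivial, with least element $\bot$ and greatest element
$\top$. The \emph{expansion} $\E_n(\A)$ consists of all order-reversing maps
$x\colon G_n\setminus\{t_n\}\to A$, ordered pointwise, with the product
\[
(xy)(g)=\bigvee\{x(h)\,y(h')\mid g\le hh'\}.
\]
This is a concrete form of the tensor product of $\A$ and $\G_n$ as
join-semilattices (compare~\cite{JT}). For $a\in A$ and $g\in G_n$, let
$a\otimes g$ be the map with value $a$ at the arguments $h\le g$, and value
$\bot$ elsewhere. Each constant $c$ is interpreted as $c\otimes 1$. Let
$x^\circ$ agree with $x$ except at the argument $1$, where
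\[
x^\circ(1)=x(s_1)\ \text{ in type II},\qquad
x^\circ(1)=\bot\ \text{ in the other types}.
\]

\begin{lemma}
The algebra $\E_n(\A)$ belongs to $\CR$, and $x\mapsto x^\circ$ is a marking
with $1^\circ=1\otimes t_1$.
\end{lemma}

\begin{proof}
Multiplication distributes over finite joins, and
\[
x=\bigvee\nolimits_g x(g)\otimes g,\qquad
(a\otimes g)(b\otimes h)=ab\otimes gh .
\]
So the monoid laws, and whichever of (e), (i), (c) hold in $\CR$, need only be
checked on elements $a\otimes g$, where they are clear. So is (o). With the
convention $y(t_n)=\top$, we have $a\otimes g\le y$ if and only if
$a\le y(g)$. Hence
\begin{equation}\label{eq:res}
((a\otimes g)\ld y)(h)=a\ld y(gh).
\end{equation}
A general residual $x\ld y$ is a finite meet of these, and $y/x$ is symmetric.

The map $\circ$ is a decreasing idempotent lattice endomorphism. Its fixed
points are the joins of elements $a\otimes g$ with $g\ne 1$, so they are closed
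under multiplication. Since $t_1g$ is never $1$, the element $(1\otimes t_1)x$
is a fixed point below $x$, and so lies below $x^\circ$.

In the involutive case,~\eqref{eq:res} gives
$(\nn x)(t^i)=\nn\bigl(x(t^{n-1-i})\bigr)$ for $0\le i<n$, and likewise for
$-x$. So $\E_n(\A)$ is involutive, it is cyclic if $\A$ is, and $\nn\nn$ acts
pointwise. The map $\bullet$ changes the value at $t^{n-1}$ to $\top$ and does
nothing else. Both $\nn\nn$ and $\bullet$ therefore commute with $\circ$.
\end{proof}

\begin{definition}
Let $\A$ be as above, let $\J$ be a distorting chain, and let $\K\in\CR$ be
marked by the identity map. Put
\[
\B_n(\A,\J,\K)=\T(\E_n(\A)\times\J\times\K).
\]
For an element $z=(x,j,k,f)$ of this algebra, put $\pi(z)=j$ and $\kappa(z)=k$.
\end{definition}

The factor $\K$ will be needed only in Section~\ref{sec:deg}. By
Lemma~\ref{lem:trunc}(3) and the finiteness of $\G_n$, an ultrapower of
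$\B_n(\A,\J,\K)$ has the form $\B_n(\A',\J',\K')$, where $\A'$, $\J'$, $\K'$
are the corresponding ultrapowers. The next lemma says that these algebras
approximate every member of $\CR$, whatever the choice of $\J$ and $\K$.

\begin{lemma}\label{lem:approx}
For each non-trivial $\Sb\in\CR$ there is a non-trivial bounded $\A\in\CR$
such that
\[
\Sb\in\Var\{\B_n(\A,\J,\K)\mid n\ge 3\}
\]
for every distorting chain $\J$ and every $\K\in\CR$. Moreover, $\A$ satisfies
all lattice identities of $\Sb$, and in type IV it is not integral.
\end{lemma}

\begin{proof}
In type III, let $\A=\Sb$. In type IV with (o) or with the constant $\bot$,
first replace $\Sb$ by $\Sb\times\Sb_3$, and then let $\A=\Sb$. In the
remaining cases, adjoin to $\Sb$ a new absorbing least element $\bot$. Unless
$\CR$ satisfies (i), also adjoin a new greatest element $\top$, with
$\top x=x\top=\top$ for $x\ne\bot$. The resulting algebra $\A$ lies in $\CR$,
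has $\Sb$ as a subalgebra, and satisfies $a\ld\bot=\bot=\bot/a$ for $a\in S$.
Each finitely generated sublattice of $\A$ embeds into the product of the
lattice $\Sb$ and a three-element chain, so lattice identities are preserved.

The map $a\mapsto a\otimes 1$ is a homomorphism from $\Sb$ to $\E_n(\A)$. Only
the residuals need comment. By~\eqref{eq:res}, $(a\otimes 1)\ld(b\otimes 1)$
has value $a\ld b$ at $h\le 1$, and value $a\ld\bot$ at $h>1$. Arguments $h>1$
occur only in type II, where $a\ld\bot=\bot$. The other residual is symmetric.

Let $U$ be a non-principal ultrafilter on $\{3,4,\dots\}$, and let
$\E=\prod_n\E_n(\A)/U$. The elements $1\otimes t_i$ form a scale in each
$\E_n(\A)$, as one checks on the elements $a\otimes g$. So they define a scale
in $\E$, and the associated congruence $\theta$ contains $(1^\circ,1)$. Apply
Lemma~\ref{lem:trunc}(2) and (3), using the product of $\theta$ with the full
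congruences on the other two factors. We find that $\E/\theta$ is a
homomorphic image of $\prod_n\B_n(\A,\J,\K)/U$.

It remains to see that the induced homomorphism $\Sb\to\E/\theta$ is
injective. If it identifies $a$ and $b$, then for some $i$ we have
$a\otimes t_i\le b\otimes 1$ in $\E_n(\A)$ for $U$-almost all $n$. Choosing
such an $n>i$ and evaluating at $t_i$ gives $a\le b$. By symmetry, $a=b$.
\end{proof}

\subsection{Subalgebras and quotients}
In this subsection $\B=\B_n(\A,\J,\K)$, and $\delta$ is evaluated in $\B$. We
show that each non-trivial subalgebra of $\B$ carries a non-trivial part of
$\J$, and that its proper quotients retain nothing of $\A$.

\begin{lemma}\label{lem:pi}
\begin{enumerate}
\item The map $\kappa$ is a homomorphism onto $\K$. The map $\pi$ preserves
the order and the constants.
\item If $(x,j,k,f)\in B$ is strictly negative, then $x=x^\circ$, $j\le q$,
$k\le 1$ and $f\le d$.
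\item If $\Sb$ is a subalgebra of $\B$, then $\pi(S)$ is a subuniverse of
$\J$. If $q\notin\pi(S)$, then $\pi$ is injective on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claim about $\kappa$ is a case of Lemma~\ref{lem:trunc}(2). For the claims
about $\pi$ we may assume that $\J$ is non-trivial. The map $\sigma$ changes
the coordinate $j$ only if $j=1$, and then only to $q$. Hence, in the
involutive case, $\gamma$ changes $j$ only if $j\in\{0,1\}$.

If $0$ is present, then $0\ne1$ in $\J$, so $\pi(0^\B)=0$. In the involutive
case, $(1,1,1,1)\le 1^\B\le -0^\B$ gives $\pi(1^\B)=1$, and
$\bot^\B\le 0^\B$ takes care of $\bot$. This proves (1), and (2) follows by
Lemma~\ref{lem:trunc}(1).

Let $z,z'\in S$ and let $*$ be a binary operation. By the above,
$\pi(z)*\pi(z')$ either equals $\pi(z*^\B z')$ or is a constant of $\J$. In
both cases it lies in $\pi(S)$. Finally, suppose that $\pi(z)=\pi(z')$ and
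$z\not\le z'$. The element $y=(z\ld z')\wedge 1$, computed in $\Sb$, is
strictly negative. Its computation uses only $\sigma$, so $\pi(y)\ge q$. By
(2), $\pi(y)=q$.
\end{proof}

\begin{lemma}\label{lem:sink}
Let $z\in B$ be strictly negative and let $m\ge n$. Then $\delta^m(z)\le y$
for every $y\in B$ with $\pi(y)\ge t_m$ and $\kappa(y)\ge 1$.
\end{lemma}

\begin{proof}
Suppose first that $\CR$ is not of type II. By Lemma~\ref{lem:pi}(2) we have
$z\le(\top\otimes t,q,1,d)$. In the direct product, therefore,
$z^{2^m}\le(\bot,t_m,1,0)\le y$. Hence
$\delta^m(z)=\gamma(z^{2^m})\le\gamma(y)=y$.

In type II, put $e_i=(1\otimes t_i,t_i,1,0)\in B$. Then $z\le e_1$ by
Lemma~\ref{lem:pi}(2), and $e_{m+1}\le y$. So it suffices to prove that
$\delta(e_i)\le e_{i+1}$. Let $i'=\min(i,n-1)$ and
$w=(1\otimes s_{i'},s_i,1,0)\in B$. Since $e_iw=e_i\le 1$, we have
$w\vee 1\le e_i\ld 1$ in $\B$. Thus $v=\delta(e_i)$ satisfies $v\le 1$ and
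$wv\le 1$.

Write $v=(x,j,k,f)$. Then $k\le 1$, and $j\le t_{i+1}$ by~\eqref{eq:G}. If
$x(g)\ne\bot$, then $x(g)\otimes s_{i'}g\le 1\otimes 1$ forces $s_{i'}g\le 1$,
so $g\le t_{i'+1}=t_{i+1}$ in $\G_n$. Hence $x\le 1\otimes t_{i+1}$. In
particular $v$ is strictly negative, so $f=0$, as required.
\end{proof}

\begin{lemma}\label{lem:quot}
The algebra $\B$ is subdirectly irreducible, and $\K$ is isomorphic to a
quotient of $\B$ by a non-zero congruence. Moreover, each subdirectly
irreducible $\Sb\in\Var(\B)$ has the following properties\textup:
\begin{enumerate}
\item $\Sb$ belongs to $\Var(\J\times\K)$ or embeds into an ultrapower of $\B$;
\item $\Sb/\alpha\in\Var(\J\times\K)$ for every non-zero congruence $\alpha$.
\end{enumerate}
If $\J=\m N$, then $\Var(\J\times\K)$ can be replaced by $\Var(\K)$.
\end{lemma}

\begin{proof}
Let $\theta$ be the congruence of $\J$ given by the scale $(t_i)$.
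Lemma~\ref{lem:trunc}(2) gives a homomorphism $\psi$ of $\B$ onto
$\J/\theta\times\K$. It is not injective, because it sends
$\gamma(1\otimes t_1,q,1,d)$ to $1$, and this element has last coordinate $d$.

Let $\m M$ be a subalgebra of $\B$, and let $\beta$ be a non-zero congruence
of $\m M$. By (F1) there is a strictly negative $z\in 1/\beta$. Let $y\in M$
be negative with $\psi(y)=1$. Then $\kappa(y)=1$, and $\pi(y)\ge t_m$ for some
$m\ge n$. Lemma~\ref{lem:sink} gives $\delta^m(z)\le y\le 1$, so
$y\in 1/\beta$. By (F1), $\beta$ contains the kernel of $\psi$ restricted to
$M$. Thus $\m M/\beta\in\Var(\J/\theta\times\K)$.

Taking $\m M=\B$ shows that $\ker\psi$ is the monolith of $\B$, which proves
the first sentence. The same argument applies to every ultrapower of $\B$, so
(1) and (2) follow from (F4). In an ultrapower of $\m N$ we have $t_5=0$, so
$\theta$ is the full congruence.
\end{proof}

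\begin{lemma}\label{lem:nonint}
If $\CR$ is of type IV and $\A$ is not integral, then every non-trivial
subalgebra of $\B$ contains an element $y>1$.
\end{lemma}

\begin{proof}
Let $z$ be a strictly negative element of the subalgebra. Put
$b=\delta^n(z)$, and let $y=b\ld b\ge 1$, computed in $\B$. As in the proof of
Lemma~\ref{lem:sink}, $b=\gamma(w)$ for an element $w$ with first coordinate
$\bot$. Let $v=(\top\otimes t,q,1,d)$. Then $wv\le w$, so
$\gamma(b\,\gamma(v))\le b$, and therefore $v\le y$.

Suppose that $y=1^\B$. Outside the involutive case we get
$\top\otimes t\le 1\otimes 1$, and so $\top\le 1$ in $\A$. In the involutive
case we get $v\le -0^\B$, whence $(\top\otimes t)(0\otimes t)\le 0\otimes 1$.
As $n\ge3$, we may evaluate at $t^2$ to obtain $\top\cdot 0\le 0$, that is,
$\top\le -0=1$. Either way $\A$ is integral, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ident}
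The algebras $\A$ and $\B_n(\A,\J,\m 1)$ satisfy the same lattice identities.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lattice}, the lattice $\B_n(\A,\J,\m 1)$ embeds into a
product of copies of $\A$ and of chains. Chains belong to every non-trivial
lattice variety. Conversely, the same lemma shows that
$(x,j,k,f)\mapsto\widehat x(t_1)$ is a lattice homomorphism into $\A$. It is
onto, because $n\ge 3$ gives $\widehat x(t_1)=x(t_1)$ for all $x\in E_n(\A)$.
\end{proof}

\section{No splittings}\label{sec:nosplit}

We approximate a would-be splitting algebra twice, once without distortion and
once with it. The two approximations impose conflicting conditions. No appeal
to finiteness is needed.

\begin{theorem}\label{thm:nosplit}
Let $\CR$ be an admissible variety. Let $\CV$ be $\CR$ itself, or a subvariety
of $\CR$ defined by lattice identities that hold in the two-element lattice.
If $\CR$ satisfies $0\le x\le 1$, then $\m 2$ is the only splitting algebra in
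$\CV$. Otherwise $\CV$ has no splitting algebras.
\end{theorem}

\begin{proof}
In type III the algebra $\m 2$ embeds into every non-trivial member of $\CV$,
so it is splitting.

Now let $\CR$ be of any type, and let $\Sb$ be splitting in $\CV$. Take $\A$
from Lemma~\ref{lem:approx}. By Lemma~\ref{lem:ident}, all the algebras
$\B_n(\A,\J,\m 1)$ lie in $\CV$. For a fixed $\J$ they cannot all lie in the
largest subvariety omitting $\Sb$. So by Lemma~\ref{lem:quot}, for each
distorting chain $\J$,
\begin{equation}\label{eq:alt}
\Sb\in\Var(\J),\quad\text{or $\Sb$ embeds into an ultrapower of some }
\B_n(\A,\J,\m 1).
\end{equation}

First take $\J=\m 1$. The second alternative must hold, and
Lemma~\ref{lem:sink} yields an $m$ such that
\begin{equation}\label{eq:least}
\delta^m(z)\text{ is the least element of $\Sb$, for each strictly negative }
z\in S .
\end{equation}
In particular, $\Sb$ has a least element. In type IV, Lemma~\ref{lem:nonint}
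shows in addition that $\Sb$ is not integral.

In types I and II, next take $\J=\m Z^-$ and $\J=\G_\omega$, respectively.
By~\eqref{eq:alt} and Lemma~\ref{lem:pi}, either $\Sb$ or $\pi(\Sb)$ is a
non-trivial member of $\Var(\J)$ with a least element. This contradicts
Lemma~\ref{lem:chains}(1).

In types III and IV, take $\J=\m C$. If $\Sb\in\Var(\m C)$, then $|S|=2$
by~\eqref{eq:least} and Lemma~\ref{lem:chains}(2). Otherwise, regard $\Sb$ as a
subalgebra of the ultrapower in~\eqref{eq:alt}. Let $j=\pi(z)<1$ with $z\in S$.
Replacing $z$ by $z\wedge 1$, computed in $\Sb$, does not change $j$, so we may
assume that $z$ is strictly negative. Since $\gamma$ is a closure operator,
\eqref{eq:least} gives
\[
j^{2^m}\le\pi(\delta^m(z))\le\pi(0^{\Sb})=0 .
\]
By Lemma~\ref{lem:chains}(2) we have $\pi(S)=\{0,1\}$, and then $|S|=2$ by
Lemma~\ref{lem:pi}(3). A two-element residuated lattice is integral. So type
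IV is impossible, and in type III we have $\Sb\cong\m 2$.
\end{proof}

\begin{corollary}
The subvariety lattices of $\mathsf{RL}$, $\mathsf{CRL}$, $\mathsf{IRL}$,
$\mathsf{RL_c}$, $\mathsf{FL}$, $\mathsf{FL_e}$, $\mathsf{FL_c}$, of involutive
FL-algebras and of Girard algebras have no splittings. The same holds for the
distributive versions of these varieties.
\end{corollary}

\section{Varieties with the same finite members}\label{sec:deg}

Throughout this section $\J$ is $\m Z^-$, $\G_\omega$, $\m C$ or $\m N$,
according as $\CR$ is of type I, II, III or IV. Call $\K\in\CR$ \emph{lean} if
$\Var(\K)$ has no finite subdirectly irreducible member, except possibly
$\m 2$ in type III. The trivial algebra is lean.

\begin{lemma}\label{lem:lean}
Let $\K$ be lean, and in type IV let $\A$ be non-integral. Then
$\B=\B_n(\A,\J,\K)$ is lean.
\end{lemma}

\begin{proof}
Recall that subdirectly irreducible MV-algebras are chains, and that in a
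finite MV-chain every strictly negative element has a power equal to $0$. So
by Lemma~\ref{lem:chains}, $\J$ is lean in types I--III. By (F4), so is
$\J\times\K$.

Let $\Sb\in\Var(\B)$ be finite and subdirectly irreducible. By
Lemma~\ref{lem:quot}, using its last sentence in type IV, we may assume that
$\Sb$ is a subalgebra of an ultrapower of $\B$. By Lemma~\ref{lem:pi},
$\pi(\Sb)$ is a finite non-trivial subalgebra of an ultrapower of $\J$.

In types I and II this contradicts Lemma~\ref{lem:chains}(1). In type III we
get $\pi(S)=\{0,1\}$, so $\pi$ is injective on $S$ and $\Sb\cong\m 2$. In type
IV, Lemma~\ref{lem:nonint} gives $y\in S$ with $y>1$. As $\m N$ is integral,
$\pi(y)=\pi(1)$. Hence $q\in\pi(S)$ by Lemma~\ref{lem:pi}(3), contradicting
Lemma~\ref{lem:chains}(3).
\end{proof}

We distinguish lean algebras by their lattice identities. For a prime $p$, let
$\m P_p$ be the lattice of subspaces of $\mathbb F_p^3$. For a non-empty set
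$X$ of primes, let $\mathcal M_X$ be the lattice variety generated by
$\{\m P_p\mid p\in X\}$. Baker~\cite{Bak} proved that $\m P_p\in\mathcal M_X$
only if $p\in X$.

\begin{lemma}\label{lem:KX}
For each non-empty set $X$ of primes there is a lean $\K_X\in\CR$ whose
lattice reduct generates $\mathcal M_X$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:ident} and~\ref{lem:lean}, it is enough to find a bounded
$\A_X\in\CR$, non-integral in type IV, whose lattice reduct generates
$\mathcal M_X$. We can then put $\K_X=\B_3(\A_X,\J,\m 1)$. Let
$\m L=\prod_{p\in X}\m P_p$. Adjoining new bounds to $\m L$, or multiplying it
by a chain, does not change the variety it generates.

In type II, place two new elements $\bot<1$ below $\m L$. Let $\bot$ be
absorbing, and let the product of any two elements of $L$ be the top of $\m L$.
This is a commutative square-increasing residuated lattice. If $0$ is present,
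put $0=1$.

In the other types, let $x\mapsto x'$ be the order-reversing involution of
$\m L$ given in each coordinate by taking orthogonal subspaces. Adjoin a new
bottom $0$ and a new top $1$, interchanged by $'$. Let $0$ be absorbing and $1$
neutral. For $x,y\in L$, let $xy$ be $0$ if $x\le y'$, and the bottom of $\m L$
otherwise. This multiplication is commutative. It is associative because every
product of three elements of $L$ is $0$. Moreover, $xy\le z$ if and only if
$y\le(xz')'$. So we have an involutive member of $\mathsf{FL_{ew}}$, which
serves as $\A_X$ in types I and III. In type IV, take its product with
$\Sb_3$.
\end{proof}

\begin{theorem}\label{thm:deg}
Let $\CR$ be an admissible variety, and let $\CW$ be a proper subvariety of
$\CR$. If $\CR$ satisfies $0\le x\le 1$, assume that $\CW$ is non-trivial.
Then $2^{\aleph_0}$ subvarieties of $\CR$ contain $\CW$ and have exactly the
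same finite members as $\CW$.
\end{theorem}

\begin{proof}
Choose $\Sb\in\CR\setminus\CW$, and take $\A$ from Lemma~\ref{lem:approx}. By
that lemma, for each non-empty set $X$ of primes there is an $n$ such that
$\B_X=\B_n(\A,\J,\K_X)$ is not in $\CW$. Put $\CW_X=\CW\vee\Var(\B_X)$.

By Lemma~\ref{lem:lean}, $\B_X$ is lean, and in type III we have $\m 2\in\CW$.
So by (F4) every finite subdirectly irreducible member of $\CW_X$ lies in
$\CW$. By subdirect decomposition, so does every finite member.

Suppose that $\CW_X\subseteq\CW_Y$. Since $\B_X$ is subdirectly irreducible
and not in $\CW$, (F4) gives $\B_X\in\Var(\B_Y)$. Now $\K_X$ is a quotient of
$\B_X$ by a non-zero congruence. So Lemma~\ref{lem:quot}(2), applied to
$\B_Y$, gives $\K_X\in\Var(\J\times\K_Y)$. Passing to lattice reducts, we get
$\mathcal M_X\subseteq\mathcal M_Y$, and hence $X\subseteq Y$. The varieties
$\CW_X$ are therefore pairwise distinct. There are no more than $2^{\aleph_0}$
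varieties in a finite signature.
\end{proof}

Following~\cite{BBM}, the \emph{degree of the finite model property} of $\CW$
in $\CR$ is the number of subvarieties of $\CR$ with the same finite members
as $\CW$.

\begin{corollary}
Let $\CW$ be a subvariety of an admissible variety $\CR$. Its degree of the
finite model property in $\CR$ is $1$ in the following two cases, and
$2^{\aleph_0}$ in all others\textup:
\begin{enumerate}
\item $\CW=\CR$, and $\CR$ is generated by its finite members;
\item $\CW$ is trivial, and $\CR$ satisfies $0\le x\le 1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In cases (1) and (2) the degree is clearly $1$. If $\CW=\CR$ is not generated
by its finite members, apply Theorem~\ref{thm:deg} to the subvariety that they
generate. In the remaining cases, apply it to $\CW$.
\end{proof}

\section{Positive results and open problems}\label{sec:pos}

We first look at the basic varieties that are not admissible. Part (1) of the
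next result is a well-known consequence of~\cite{BP}.

\begin{proposition}\label{prop:c}
\begin{enumerate}
\item In a basic variety satisfying \textup{(c)} and one of \textup{(e)} and
\textup{(i)}, every finite subdirectly irreducible algebra is splitting.
\item Every finite subdirectly irreducible Heyting algebra is splitting in
$\mathsf{FL_{co}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Together, (c) and (i) give $xy=x\wedge y$, so (e) holds in either case.
Negative elements are then central idempotents. Hence principal congruences
are equationally definable, and the theorem of Blok and Pigozzi quoted in the
introduction applies.

(2) Let $\m M\in\mathsf{FL_{co}}$. Its greatest element is $\top=0\ld 0$. Put
$u=\top\ld 1/\top$, the largest element with $\top u\top\le 1$. Since
$\top\top=\top$, we have $\top u\top=u\le 1$. For each $y$,
\[
uy\le u\wedge y\le(u\wedge y)^2\le uy,
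\]
and likewise $yu=u\wedge y$. So the constant sequence $u,u,\dots$ is a scale.
The corresponding quotient of $\m M$ satisfies $\top=1$, and so is a Heyting
algebra.

Let $\m H$ be a finite subdirectly irreducible Heyting algebra. By
Jankov~\cite{Jan}, there is a term $\chi$ such that a variety of Heyting
algebras omits $\m H$ if and only if it satisfies $\chi=1$. If
$\m H\notin\Var(\m M)$, then the quotient above satisfies $\chi=1$, so $\m M$
satisfies $u\le\chi$. This inequality fails in $\m H$, where $u=1$. It
therefore defines the largest subvariety omitting $\m H$.
\end{proof}

Combining this with Theorem~\ref{thm:nosplit} covers all basic varieties.

\begin{corollary}\label{cor:basic}
A basic variety has infinitely many splitting algebras if it satisfies
\textup{(c)} together with at least one of \textup{(e)}, \textup{(i)},
\textup{(o)}. It has exactly one if it is $\mathsf{FL_w}$ or
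$\mathsf{FL_{ew}}$. In every other case it has none.
\end{corollary}

Theorem~\ref{thm:nosplit} does not extend to all varieties containing
$\mathsf{CIRL}$. Non-integral splitting algebras, whose possible existence was
noted in~\cite{DKT}, appear after imposing a single inequality in $\vee$,
$\cdot$ and $1$.

\begin{proposition}
The subvariety of $\mathsf{CRL}$ defined by $x\le x^2\vee 1$ contains
$\mathsf{CIRL}$, and $\Sb_3$ is a splitting algebra in it.
\end{proposition}

\begin{proof}
The inequality holds in $\mathsf{CIRL}$ and in $\Sb_3$. By iteration it gives
$x\le x^N\vee 1$ whenever $N$ is a power of $2$. Write $x\leftrightarrow y$
for $(x\ld y)\wedge(y\ld x)\wedge 1$. Let $\Delta$ be the term-diagram of
$\Sb_3$, as in~\cite{DKT}. This is the meet of $x_1\leftrightarrow 1$ and of
the terms $x_{a*b}\leftrightarrow(x_a*x_b)$, for $a,b\in S_3$ and all binary
operations $*$. The inequality $\Delta^2x_\top\le 1$ fails in $\Sb_3$. It
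suffices to show that $\Sb_3\in\Var(\m M)$ for every member $\m M$ of our
variety in which it fails.

Fix a falsifying assignment in $\m M$, and let $v$ and $y$ be the values of
$\Delta$ and $x_\top$. From $vy^2\le y$ we get $(vy)^N\le y$ for all $N\ge 1$.
So, for $N$ a power of $2$,
\[
v^2y\le(v^2y)^N\vee 1\le v^Ny\vee 1 .
\]
Hence $v^Ny\not\le 1$ for all $N$. Thus the congruence $\theta$ given by the
scale $(v^i)$ identifies $v$, but not $y$, with $1$. The assignment therefore
induces a non-constant homomorphism $\Sb_3\to\m M/\theta$. It is an embedding,
as $\Sb_3$ is simple.
\end{proof}

Three problems are not settled here. We do not know whether
$\mathsf{FL_{co}}$ has splitting algebras other than those of
Proposition~\ref{prop:c}(2). Our construction does not cover non-commutative
involutive FL-algebras with (c), because the idempotent chains $\G_n$ are not
involutive. Finally, the proof of Theorem~\ref{thm:deg} uses non-distributive
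lattices, and we leave open whether that theorem holds within the distributive
versions of the admissible varieties.

\end{document}
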